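\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\walks}{\mathcal{W}}
\newcommand{\rect}{\operatorname{Rect}}

\title{Coalescence and reflection of stationary walks on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stationary walks, coalescence, bi-infinite trajectories, invariant random orders, strong mixing}

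\begin{document}

\begin{abstract}
Chaika and Krishnan proved that stationary coalescing walks on $\Z^2$ that escape to the right either all coalesce or contain bi-infinite trajectories. With no assumption on direction this dichotomy is false. We prove the statement that replaces it: two walks that do not coalesce either both join bi-infinite trajectories, or each meets every point reflection of the other infinitely often. The dichotomy therefore holds whenever the sumset of any two walks misses a lattice point, a condition that allows the walks to spiral. We also give a criterion that decides between the two alternatives. If the walks escape in a fixed direction and the arrow field is nonconstant and totally ergodic, they coalesce as soon as one of its strong mixing coefficients is less than the trivial bound $1/4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

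Fix a measure-preserving action $\{T^z\}_{z\in\Z^2}$ on a probability space $(\W,\mathcal F,\Prob)$, and a measurable field of \emph{arrows} $\alpha(\w,z)=\alpha(T^z\w,0)$ with values in $\{0,\pm e_1,\pm e_2\}$. The value $0$ marks an empty site. We assume that the set $\walks(\w)$ of occupied sites is almost surely nonempty and that every arrow points to an occupied site. Following the arrows from $z\in\walks$ produces the walk
\[
 X_z(0)=z,\qquad X_z(k+1)=X_z(k)+\alpha(\w,X_z(k)).
\]
Two walks that visit a common site follow the same route afterwards, and we say that they \emph{coalesce}. Throughout the paper there are no loops: almost surely, no walk visits a site twice. A \emph{bi-infinite trajectory} is a path that follows the arrows and is infinite in both directions.

Chaika and Krishnan \cite[Theorem 2.5]{CK} proved a dichotomy under the line-crossing assumption that $X_z(k)\cdot e_1\to\infty$ for every walk: either all walks coalesce, or bi-infinite trajectories exist. Some assumption is needed. For example, independent up-right arrows form a single tree, whose planar dual is a tree of down-left arrows. The two trees fit side by side in a finer lattice, and then neither alternative holds (see Section~\ref{sec:examples}).

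In this example the two trees run in opposite directions. In general a stationary walk need not have a direction, and it may wind around the origin forever. We show that an exact form of oppositeness is nevertheless forced. Call two walks $X$ and $Y$ \emph{opposed} if $X$ meets the point reflection $w-Y$ infinitely often for every $w\in\Z^2$. In particular, opposed walks satisfy $X+Y=\Z^2$. With no further hypothesis, we prove (Theorem~\ref{thm:main}) that almost surely any two walks
\begin{enumerate}
 \item coalesce, or
 \item both join bi-infinite trajectories, of which there are infinitely many, or
 \item are opposed.
\end{enumerate}
Two walks that escape to the right have a sumset contained in a half-plane, so the dichotomy of \cite{CK} is a special case.

Our second result (Theorem~\ref{thm:mixing}) decides which side of the dichotomy occurs for walks that escape in a fixed direction. If the arrow field is nonconstant and totally ergodic, bi-infinite trajectories can exist only when half-planes at every distance are as dependent as possible. In particular, strong mixing in the sense of Rosenblatt, at any rate, forces coalescence.

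\subsection{Earlier work}
The model comes from families of geodesics in first-passage percolation. There, coalescence is usually proved by the argument of Licea and Newman \cite{LN}, which combines finite energy with the counting method of Burton and Keane \cite{BK}.

Bock, Damron and Hanson \cite{BDH} pointed out that the dichotomy can fail without line crossing. They proved that if there are no bi-infinite trajectories, then there are at most two trees, and they raised the problem of classifying walks that do not cross lines. Garcia-Sanchez \cite[Theorem 1]{GS} determined the possible numbers of one-ended and two-ended trees in a stationary planar forest, and later treated invariant percolation on planar graphs \cite{GS2}. The strongest earlier form of the dichotomy that we know is \cite[Theorem 2]{GS}: if all paths go to infinity along a fixed direction, then the forest is a single one-ended tree or consists of infinitely many two-ended trees. Corollary~\ref{cor:dichotomy} reaches the same conclusion on the lattice from a strictly weaker hypothesis. The results of \cite{GS} also cover forests in the continuum, which we do not consider. Tessler \cite{Tessler} studied how the two halves of a translation invariant path meet fixed half-lines.

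Chaika and Krishnan asked whether a natural notion of randomness, such as strong mixing or total ergodicity, separates coalescence from bi-infinite trajectories \cite[Question 2.10]{CK}. They returned to the question in \cite{CK2}, where they showed that positive entropy does not, and a version of it is listed as open in \cite{GS}. Theorem~\ref{thm:mixing} gives such a criterion. The principle that bounded fluctuations of an integer-valued count force periodicity is due to Aizenman, Goldstein and Lebowitz \cite{AGL}. Height functions were used as obstructions to finite dependence in \cite{HSW,CT}. Those height functions have locally determined increments, whereas one cannot tell locally whether a point lies on a bi-infinite trajectory.

\section{Main results}\label{sec:results}

\noindent\textbf{Notation.}
We write $|z|$ for the supremum norm and $\rect_z(r)=\{y\in\Z^2:|y-z|\le r\}$. Our results concern only the arrows, so in their statements we take $\W$ to be the space of arrow configurations. A \emph{ray} is an infinite self-avoiding nearest-neighbor path $X(0),X(1),\dots$ in $\Z^2$. We identify lattice paths with the curves they trace. A simple curve that tends to infinity in both directions splits the plane into two open \emph{sides}.

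\begin{definition}[Trees]
A \emph{tree} is the union of a maximal family of mutually coalescing walks. The \emph{past} of $z\in\walks$ is the set of points whose walks visit $z$. A tree is \emph{one-ended} if each of its points has a finite past.
\end{definition}

By K\"onig's lemma, a tree that is not one-ended contains a bi-infinite trajectory. We use two results of \cite{CK} that do not require line crossing. First, distinct bi-infinite trajectories are almost surely disjoint \cite[Theorem 2.9]{CK}. Second, on the event that the origin lies on a bi-infinite trajectory, the map $\w\mapsto T^{\alpha(\w,0)}\w$ is invertible and preserves $\Prob$ \cite[Theorem 2.13]{CK}. By the ergodic theorem, almost surely each bi-infinite trajectory $\gamma$ therefore has a \emph{velocity} $\lim\gamma(k)/k$, which is the same for $k\to+\infty$ and $k\to-\infty$.

\begin{definition}[Opposed rays]
Two rays $X$ and $Y$, possibly equal, are \emph{opposed} if for every $w\in\Z^2$ the equation $X(j)+Y(k)=w$ has infinitely many solutions $(j,k)$.
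\end{definition}

In a solution each of $j,k$ determines the other, so this property depends only on the tails of the rays.

\begin{theorem}\label{thm:main}
Almost surely, for all $x,y\in\walks$ at least one of the following holds.
\begin{enumerate}
 \item $X_x$ and $X_y$ coalesce.
 \item Each of $X_x$ and $X_y$ coalesces with a bi-infinite trajectory, and the configuration has infinitely many bi-infinite trajectories.
 \item $X_x$ and $X_y$ are opposed.
\end{enumerate}
Moreover, almost surely, if there are only finitely many bi-infinite trajectories, then every walk that coalesces with one of them is opposed to itself.
\end{theorem}

\begin{corollary}[The dichotomy]\label{cor:dichotomy}
Suppose that almost surely no two walks, equal or distinct, are opposed. Then almost surely exactly one of the following holds.
\begin{enumerate}[(a)]
 \item All walks coalesce, and there is no bi-infinite trajectory.
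 \item There are infinitely many bi-infinite trajectories, and every walk coalesces with one of them.
\end{enumerate}
\end{corollary}

\begin{proof}
If there is more than one tree, every walk belongs to a pair that satisfies alternative (2), and (b) follows. A single tree contains at most one bi-infinite trajectory, and by the last assertion of the theorem it contains none.
\end{proof}

\begin{remark}
The hypothesis holds if there is a set $U\subset\Z^2$ with $U+U\ne\Z^2$ such that each walk eventually stays in some translate of $U$. Taking $U$ to be a half-plane recovers \cite[Theorem 2.5 and Corollary 2.7]{CK} and the lattice case of \cite[Theorem 2]{GS}. In case (b), the bi-infinite points have positive density by the ergodic theorem.
\end{remark}

Theorem~\ref{thm:main} is deduced from a statement about a single curve. A \emph{stationary path} is a random oriented bi-infinite self-avoiding path in $\Z^2$, regarded as a set of directed edges, whose law is translation invariant. Cutting it at any point gives two rays, its \emph{halves}.

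\begin{theorem}\label{thm:path}
Almost surely, each half of a stationary path is opposed to itself.
\end{theorem}

We turn to the choice between (a) and (b).

\begin{definition}[Mixing]
For $r\ge1$, let
\[
 \kappa(r)=\sup|\Prob(\mathcal A\cap\mathcal B)-\Prob(\mathcal A)\Prob(\mathcal B)|,
\]
where the supremum is over $i\in\{1,2\}$, events $\mathcal A$ determined by the arrows in $\{z\cdot e_i\le0\}$, and events $\mathcal B$ determined by the arrows in $\{z\cdot e_i\ge r\}$. The field is \emph{strongly mixing} if $\kappa(r)\to0$. We call it \emph{totally ergodic} if $T^{ne_1}$ and $T^{ne_2}$ are ergodic for every $n\geq1$.
\end{definition}

One always has $\kappa(r)\le1/4$. Strongly mixing fields, which include finitely dependent ones, are totally ergodic.

\begin{theorem}\label{thm:mixing}
Suppose that $\alpha(\w,0)$ is not almost surely constant, that the field is totally ergodic, and that $\kappa(r)<1/4$ for some $r$. Then almost surely no bi-infinite trajectory has nonzero velocity.

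If in addition there is $u\in\R^2$ such that almost surely $X_z(k)\cdot u\to\infty$ for all $z\in\walks$, then almost surely all walks coalesce and there is no bi-infinite trajectory.
\end{theorem}

No finite energy assumption is made. The following examples show that the hypothesis of Corollary~\ref{cor:dichotomy} is strictly weaker than line crossing in any direction, and that the two theorems on walks cannot be improved by deleting an alternative or a mixing hypothesis.

\begin{proposition}\label{prop:examples}\leavevmode
\begin{enumerate}[(i)]
 \item There is a stationary field in which no two walks are opposed and every walk crosses every straight line infinitely often.
 \item Each alternative in Theorem~\ref{thm:main} can hold for a pair of walks for which the other two fail.
 \item Neither total ergodicity nor the condition $\kappa(r)<1/4$ can be dropped from Theorem~\ref{thm:mixing}.
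\end{enumerate}
\end{proposition}

Theorem~\ref{thm:mixing} says nothing about trajectories of velocity zero, and we have not been able to settle the following.

\begin{question}
Does a nonconstant, strongly mixing field with no opposed walks always satisfy alternative (a) of Corollary~\ref{cor:dichotomy}?
\end{question}

\section{A stationary path meets its reflections}\label{sec:path}

In this section we prove Theorem~\ref{thm:path}. The action $\{T^z\}$ is assumed to be ergodic throughout, which is enough by the ergodic decomposition.

A \emph{stationary order} is a total order $\prec$ on $\Z^2$, depending measurably on $\w$, such that $x\prec y$ in $T^z\w$ exactly when $x+z\prec y+z$ in $\w$. We require as part of the definition that almost surely only finitely many points lie between any two. The main step is the following proposition, which finds a point that precedes both ends of arbitrarily long segments centered at it.

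\begin{proposition}\label{prop:order}
Let $\prec$ be a stationary order, let $\mathcal R$ be an event with $\Prob(\mathcal R)>0.99$, and put $R=\{z:T^z\w\in\mathcal R\}$. With positive probability, $0\in R$ and there are infinitely many $v$ such that
\begin{equation}\label{eq:triple}
 v\in R,\qquad -v\in R,\qquad 0\prec v,\qquad 0\prec -v .
\end{equation}
\end{proposition}

Let $I_r(z)$ be the smallest interval of the order that contains $\rect_z(r)$, and let $D_r(z)=\max\{|y-z|:y\in I_r(z)\}$. This is finite, and $D_r(z)=D_r(0)\circ T^z$. If
\begin{equation}\label{eq:far}
 |v|>D_r(0)+D_r(v),
\end{equation}
then $I_r(0)$ and $I_r(v)$ are disjoint. In that case every point of $\rect_0(r)$ compares with every point of $\rect_v(r)$ as $0$ does with $v$. For fixed $r$, the probability of \eqref{eq:far} tends to $1$ as $|v|\to\infty$. For $v\neq0$, put $\xi_v=1$ if $0\prec v$ and $\xi_v=-1$ otherwise.

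\begin{lemma}\label{lem:balanced}
There is a deterministic sequence $v_n$ with $|v_n|\to\infty$ such that $\xi_{v_n}\to0$ weakly in $L^2(\Prob)$. In particular, $\E\xi_{v_n}\to0$.
\end{lemma}

\begin{proof}
Stationarity gives $\E\xi_{-v}=-\E\xi_v$. By \eqref{eq:far} with $r=1$, the difference $\E\xi_v-\E\xi_{v'}$ for neighbors $v,v'$ tends to $0$ as $|v|\to\infty$. Moving along the square $|v|=n$ from a point to its negative, we find $v_n$ with $|v_n|=n$ and $\E\xi_{v_n}\to0$.

For each fixed $z$, \eqref{eq:far} with $r=|z|$ shows that $\xi_{v_n}\circ T^z-\xi_{v_n}\to0$ in $L^2$. Every weak limit point of the bounded sequence $\xi_{v_n}$ is therefore invariant. By ergodicity it equals its mean, which is $0$.
\end{proof}

The next proof begins with a maximum principle modeled on the classical proof that measurable midpoint-convex functions are convex.

\begin{proof}[Proof of Proposition~\ref{prop:order}]
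Suppose the conclusion fails. For large $N$, the event $\mathcal R'$ that $0\in R$ and no $v$ with $|v|\ge N$ satisfies \eqref{eq:triple} then has probability greater than $0.99$. The set $R'=\{z:T^z\w\in\mathcal R'\}$ has the following property:
\begin{equation}\label{eq:notleast}
 \text{if $|v|\ge N$ and $z-v,\,z,\,z+v\in R'$, then $z$ is not the least of the three.}
\end{equation}
Fix $v$ with $|v|\ge N$, and call the cosets of $\Z v$ \emph{lines}. Call $z$ \emph{good} if, for every $n\ge1$, each of the two progressions $\{z+kv:0\le k<n\}$ and $\{z-kv:0\le k<n\}$ has fewer than $n/3$ points outside $R'$. Good points lie in $R'$. The maximal ergodic theorem for $T^v$ and $T^{-v}$ gives
\begin{equation}\label{eq:good}
 \Prob(0\text{ is not good})\le 2\cdot3\cdot0.01=0.06 .
\end{equation}

\emph{Step 1: on each line, the good points form a monotone sequence.}
Let $a$ and $c$ be good points of a line, and let $m$ be the least point of $R'$ in the segment of that line from $a$ to $c$. Suppose that $m$ is not an endpoint, and let $d\ge1$ be the number of steps from $m$ to the nearer endpoint. The points $m+jv$, $|j|\le d$, lie in the segment and form a progression that starts at a good point. Fewer than $(2d+1)/3\le d$ of them lie outside $R'$. Hence one of the $d$ pairs $m\pm jv$, $1\le j\le d$, lies in $R'$, which contradicts \eqref{eq:notleast}. So $m$ is $a$ or $c$.

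It follows that the sequence of good points on a line has no local minimum, and hence has at most one local maximum. By the Poincar\'e recurrence theorem for $T^v$, almost surely no line has exactly one local maximum. This proves the claim.

Call the line through $z$ \emph{rising} if $\{k\ge0:z+kv\text{ is good}\}$ has density greater than $1/2$ and the good points increase with $k$. Define \emph{falling} lines in the same way, with decreasing good points. By \eqref{eq:good}, the ergodic theorem and Markov's inequality, the line through $0$ is rising or falling with probability at least $0.88$.

\emph{Step 2: almost surely, rising and falling lines do not coexist.}
Suppose that the line through $z$ is rising and the line through $z'$ is falling. The set of $k\geq0$ for which $z+kv$ and $z'+kv$ are both good has positive lower density. Since intervals of the order are finite, an infinite monotone sequence eventually passes any given point. So all large $k$ in this set satisfy
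\[
 z'+kv\prec0\prec z+kv .
\]
With $r=|z-z'|$, this gives $D_r(z+kv)\ge|z+kv|$ for a set of $k$ of positive lower density. That has probability zero, because by the ergodic theorem the density of $\{k\geq 0:D_r(z+kv)>M\}$ tends almost surely to $0$ as $M\to\infty$.

\emph{Step 3: the contradiction.}
The existence of a rising line is a translation invariant event, and so is the existence of a falling line. By Step 2 and ergodicity, one of these events is null. So there is a deterministic type, rising or falling, such that with probability at least $0.88-2\cdot0.06=0.76$ the line through $0$ has that type and both $0$ and $v$ are good. On this event $\xi_v$ takes a fixed value. Therefore $|\E\xi_v|\ge0.52$ for every $v$ with $|v|\ge N$, contrary to Lemma~\ref{lem:balanced}.
\end{proof}

A stationary path $\gamma$ defines a stationary order as follows. Let $\pi(z)$ be the vertex of $\gamma$ nearest to $z$, with ties broken lexicographically. Put $z\prec z'$ if $\pi(z)$ comes before $\pi(z')$ along $\gamma$, and order each set $\pi^{-1}(a)$ lexicographically. These sets are finite, since
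\[
 \E|\pi^{-1}(0)|=\sum_z\Prob(\pi(z)=0)=\sum_z\Prob(\pi(0)=-z)=1 .
\]
Hence intervals are finite. On the vertices of $\gamma$, the order is that of the path.

Applied to this order, Proposition~\ref{prop:order} shows that the forward half of $\gamma$ comes close to its reflection infinitely often. The next lemma will turn these approaches into intersections.

\begin{lemma}\label{lem:independent}
Two independent stationary paths $\gamma$ and $\gamma'$ with ergodic laws intersect almost surely.
\end{lemma}

\begin{proof}
Let $\xi_v$ and $\xi'_v$ be the signs defined by the two orders, and let $\mathcal D$ be the event that the paths are disjoint. On $\mathcal D$, the closed region between them is homeomorphic to a strip. Put $s=1$ if the two boundary curves of the strip have parallel orientations, $s=-1$ if they have opposite orientations, and $s=0$ off $\mathcal D$. A \emph{crosscut} is an arc from $\gamma$ to $\gamma'$ that otherwise avoids both. The endpoints of two disjoint crosscuts come in the same order along $\gamma$ and $\gamma'$ if $s=1$, and in opposite orders if $s=-1$.

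Suppose that $\mathcal D$ occurs, that both paths meet each of $\rect_0(r)$ and $\rect_v(r)$, and that \eqref{eq:far} holds for both orders. In each of the two boxes, a shortest lattice path from $\gamma$ to $\gamma'$ is a crosscut. The two crosscuts are disjoint, and their endpoints on each path compare as $0$ and $v$ do. Thus $\xi_v\xi_v'=s$. Letting first $|v|$ and then $r$ tend to infinity, we obtain
\[
 \lim_{|v|\to\infty}\E[s\,\xi_v\xi_v']=\Prob(\mathcal D).
\]
Now take $v_n$ from Lemma~\ref{lem:balanced} for the order of $\gamma$. For square integrable $g(\gamma)$ and $g'(\gamma')$, independence gives $\E[gg'\xi_{v_n}\xi'_{v_n}]=\E[g\xi_{v_n}]\,\E[g'\xi'_{v_n}]\to0$. Such products span a dense subspace of $L^2$, so $\E[s\,\xi_{v_n}\xi'_{v_n}]\to0$. Hence $\Prob(\mathcal D)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
By reversing the orientation, it suffices to treat the forward half $Y=\{a\in\gamma:0\prec a\}$. Let $E$ be the set of $w\in\Z^2$ that have only finitely many representations $w=a+b$ with $a,b\in Y$. This set does not depend on where $\gamma$ is cut, so $E(T^z\w)=E(\w)-2z$. We must show that it is empty.

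Suppose that $\delta=\Prob(w_0\in E)>0$ for some $w_0$, and write $Q_L=\rect_0(L)$. The set $\{z:w_0+2z\in E\}$ has density $\delta$, so almost surely
\begin{equation}\label{eq:densityE}
 \liminf_{L\to\infty}\frac{|E\cap Q_L|}{|Q_L|}\ge\frac\delta4 .
\end{equation}
For an integer $K$, let $\Pi(z)$ be the set of vertices of $\gamma-z$ in $Q_K$, and let $\mu$ be the law of $\Pi(0)$. Apply Lemma~\ref{lem:independent} to $\gamma$ and an independent copy of $-\gamma$. It lets us fix $K$ such that
\begin{equation}\label{eq:K}
 (\mu\times\mu)\{(A,A'):A\cap(-A')=\emptyset\}<\delta/40 .
\end{equation}
Let $R$ be the set of points $p$ with the following three properties:
\begin{enumerate}[(i)]
 \item $|(E-2p)\cap Q_L|\ge\delta|Q_L|/5$;
 \item the empirical distribution of $\Pi(p+s)$, $s\in Q_L$, is within $\delta/100$ of $\mu$ in total variation;
 \item $D_{K+L}(p)\le M$.
\end{enumerate}
By \eqref{eq:densityE} and the ergodic theorem, we can choose $L$ and then $M$ so that $\Prob(0\in R)>0.99$. Proposition~\ref{prop:order} applies. Fix a configuration in which $0\in R$ and infinitely many $v$ satisfy \eqref{eq:triple}, and take such a $v$ with $|v|>M$.

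Let $s$ and $t$ be independent and uniform on $Q_L$. Each point of $Q_L$ is the sum of at least $(L+1)^2\ge|Q_L|/4$ pairs from $Q_L$. By (i) at the origin, $s+t\in E\cap Q_L$ with probability at least $\delta/20$. By (ii) at $\pm v$ and \eqref{eq:K}, the sets $\Pi(v+s)$ and $-\Pi(-v+t)$ are disjoint with probability less than $\delta/40+\delta/50<\delta/20$. Hence there are $s,t\in Q_L$ and $q\in Q_K$ such that
\[
 a=v+s+q\in\gamma,\qquad b=-v+t-q\in\gamma,\qquad a+b=s+t\in E\cap Q_L .
\]
By (iii), the intervals $I_{K+L}(v)$ and $I_{K+L}(-v)$ do not contain $0$. Since $0\prec\pm v$, it follows that $a,b\in Y$.

Letting $v$ vary, we obtain infinitely many pairs in $Y$ whose sums lie in the finite set $E\cap Q_L$. This contradicts the definition of $E$.
\end{proof}

\section{Noncoalescence implies bi-infinite or opposed walks}\label{sec:main}

We now deduce Theorem~\ref{thm:main}. We begin with a deterministic lemma.

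\begin{lemma}\label{lem:sides}
Let $X$ and $Y$ be disjoint rays, let $w\in\Z^2$, and put $\sigma(z)=w-z$. Suppose that $X\cap\sigma Y$ is bounded. Then:
\begin{enumerate}[(i)]
 \item $X\cap\sigma X$ and $Y\cap\sigma Y$ are bounded;
 \item there is a simple curve $\Gamma$, made of a tail of $X$, a tail of $Y$ and a bounded arc, that has a side $S$ with $S\cap\sigma S=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o=w/2$ be the center of $\sigma$. After deleting initial segments we may assume that $X\cap\sigma Y=\emptyset$.

(i) If $Y\cap\sigma Y$ is unbounded, there are arbitrarily large $j<k$ with $Y(k)=\sigma Y(j)$. For large $j$, the arc of $Y$ between these times avoids a disc about $o$ that contains $X(0)$. The arc turns about $o$ through an odd multiple of $\pi$. Together with its reflection, it forms a closed curve with odd winding number about $o$, and hence about $X(0)$. Since $X$ goes to infinity, it meets this curve. That is impossible, because $X$ avoids $Y\cup\sigma Y$. The roles of $X$ and $Y$ are symmetric, so (i) follows.

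(ii) By (i), after deleting further segments the four rays $X,Y,\sigma X,\sigma Y$ are pairwise disjoint. Take a circle about $o$ that encloses their starting points, and let $x$ and $y$ be the last points of $X$ and $Y$ on it. These points are neither equal nor antipodal. Let $\Gamma$ consist of the tails from $x$ and $y$ and the shorter arc of the circle between them. Then $\Gamma\cap\sigma\Gamma=\emptyset$.

Let $S$ be the side of $\Gamma$ that does not contain $\sigma\Gamma$. The connected set $S\cup\Gamma$ avoids $\sigma\Gamma$, so it lies in the side of $\sigma\Gamma$ that contains $\Gamma$. By symmetry, $\sigma S$ is the other side of $\sigma\Gamma$.
\end{proof}

The next lemma is known; see \cite[Theorem 1.3]{BDH} and \cite[Theorem 1]{GS}. We include a short proof.

\begin{lemma}\label{lem:two}
Almost surely there are at most two one-ended trees.
\end{lemma}

\begin{proof}
Let $H$ consist of all dual vertices and those dual edges that cross no one-ended tree. Let $e$ be the edge given by the arrow at a point $z$ of a one-ended tree. The outer edge boundary of the finite past of $z$ is a dual circuit that crosses $e$ and no other edge of any tree. So the endpoints of the edge dual to $e$ are joined in $H$. It follows that $H$ is connected.

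Suppose there are three one-ended trees, and take a walk in each. Their tails cut the exterior of a large box into three regions. Each region contains infinitely many dual vertices, and outside the box no edge of $H$ joins different regions. Thus $H$ has at least three ends. But almost surely every cluster of a translation invariant percolation on $\Z^2$ has at most two ends \cite{BK,BLPS}.
\end{proof}

To bring in Theorem~\ref{thm:path} we use the familiar contour curve of a planar tree. For a one-ended tree $\tau$, viewed as a union of unit segments, let $\gamma_\tau$ be the set of points of $\R^2$ at distance exactly $1/3$ from $\tau$ in the supremum norm. It is a subgraph of the lattice $\frac13\Z^2$ in which every vertex has degree two. It is also the increasing union of the arcs that go around the finite pasts of $X(0),X(1),\dots$, for any walk $X$ in $\tau$. Hence $\gamma_\tau$ is a single bi-infinite self-avoiding path. We orient it to keep $\tau$ on its left. It avoids all walks, since distinct trees are at distance at least $1$.

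\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the invariant event that the number of bi-infinite trajectories is finite and positive, if this event is not null. Choosing one of them uniformly gives a stationary path, and each has a positive chance of being chosen. By Theorem~\ref{thm:path}, almost surely the forward half of each is opposed to itself. This proves the last assertion.

In the same way, Lemma~\ref{lem:two} allows us to choose a one-ended tree $\tau$ uniformly when there is one. Dilating $\gamma_\tau$ by $3$ and shifting it by an independent uniform element of $\{0,1,2\}^2$ gives a stationary path. So almost surely, for every one-ended tree $\tau$ and every $w\in\Z^2$,
\begin{equation}\label{eq:contour}
 \text{each half $Z$ of $\gamma_\tau$ meets $w-Z$ in an unbounded set.}
\end{equation}

Now let $X=X_x$ and $Y=X_y$ be walks for which alternatives (1) and (3) fail. They are disjoint, and $X\cap\sigma Y$ is bounded for some reflection $\sigma(z)=w-z$. Take $\Gamma$ and $S$ from Lemma~\ref{lem:sides}.

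Suppose that $X$ lies in a one-ended tree $\tau$. The contour $\gamma_\tau$ avoids $X$ and $Y$, so it meets $\Gamma$ only in a bounded set. Each half of $\gamma_\tau$ thus stays eventually in one side of $\Gamma$. Consider an edge of $X$ far from the origin, and the perpendicular segment of length $2/3$ centered at its midpoint. This segment crosses $\Gamma$ exactly once, and both of its endpoints lie on $\gamma_\tau$. So $\gamma_\tau$ has an unbounded intersection with each side of $\Gamma$, and one of its halves $Z$ eventually stays in $S$. Since $S\cap\sigma S=\emptyset$, the set $Z\cap\sigma Z$ is bounded. This contradicts \eqref{eq:contour}.

Hence $X$ coalesces with a bi-infinite trajectory, and by symmetry so does $Y$. By Lemma~\ref{lem:sides}(i), $X$ is not opposed to itself. The first paragraph then shows that there are infinitely many bi-infinite trajectories, so alternative (2) holds.
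\end{proof}

\section{Bi-infinite trajectories and mixing}\label{sec:mixing}

To prove Theorem~\ref{thm:mixing} we count the trajectories that cross a long horizontal segment. Up to a tight error, the count can be read off from either of two distant half-planes. The following lemma shows that the count is spread out. It is a form of the coboundary theorem of Moore and Schmidt \cite{MS}; see also \cite{AGL}.

\begin{lemma}\label{lem:spread}
Let $S$ be a weakly mixing automorphism of $(\W,\mathcal F,\Prob)$, let $f$ be integrable and integer-valued, and put $N_L=\sum_{j=0}^{L-1}f\circ S^j$. If $\E f\notin\Z$, then
\[
 \liminf_{L\to\infty}\ \max_m\Prob(N_L=m)=0 .
\]
\end{lemma}

\begin{proof}
Suppose that the maximum is at least $c>0$ for all large $L$. The map
\[
 \hat S(\w_1,\w_2,n)=(S\w_1,S\w_2,n+f(\w_1)-f(\w_2))
\]
preserves the product of $\Prob\times\Prob$ with counting measure on $\Z$. If $h$ is the indicator of $\{n=0\}$, then for large $L$,
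\[
 \langle h\circ\hat S^L,h\rangle=\sum_m\Prob(N_L=m)^2\ge c^2 .
\]
By von Neumann's ergodic theorem, $\hat S$ has a nonzero invariant function $G\in L^2$. The $\ell^2$ norm of $G(\w_1,\w_2,\cdot)$ is invariant under the ergodic map $S\times S$, so it is a positive constant. Let $b(\w_1,\w_2)$ be the smallest integer at which $|G(\w_1,\w_2,\cdot)|$ is maximal. Then
\begin{equation}\label{eq:cob}
 b(S\w_1,S\w_2)-b(\w_1,\w_2)=f(\w_1)-f(\w_2).
\end{equation}
It follows that $b(\w_1,\w_3)-b(\w_2,\w_3)-b(\w_1,\w_2)$ is invariant under $S\times S\times S$, and hence constant. Fixing a typical $\w_3$ gives an integer-valued function $g$ such that $b(\w_1,\w_2)$ equals $g(\w_1)-g(\w_2)$ plus a constant. By \eqref{eq:cob}, $f-g\circ S+g$ is almost surely equal to a constant $k\in\Z$. Then $N_L/L\to k$ in probability, so $\E f=k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
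Fix $r$ with $\kappa(r)<1/4$. We refer to $z\cdot e_2$ as the \emph{height} of $z$. Say that a walk or trajectory \emph{climbs} if its height at time $k$, divided by $k$, has a positive limit as $k\to\infty$. Suppose that trajectories with nonzero velocity exist with positive probability. The hypotheses are invariant under rotations of the lattice, so by ergodicity we may assume that climbing bi-infinite trajectories exist almost surely.

\emph{Step 1: $T^{e_1}$ is weakly mixing.}
Let $\varphi$ be a nonconstant eigenfunction. By total ergodicity its eigenvalue is not a root of unity, so $\varphi/|\varphi|$ is uniform on the circle. The event $\mathcal A=\{\operatorname{Re}\varphi>0\}$ has probability $1/2$, and $\Prob(\mathcal A\,\triangle\,T^{-ne_1}\mathcal A)\to0$ along a sequence $n\to\infty$. Approximating $\mathcal A$ by events that depend on finitely many arrows gives $\kappa(r)=1/4$, a contradiction.

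\emph{Step 2: two ways of marking the climbing trajectories.}
A climbing trajectory has heights tending to $-\infty$ in the past, so it has a first point at height $0$. Let $V\subset\Z$ be the set of horizontal coordinates of these points. We have $n\in V$ exactly when some infinite backward path of arrows ends at $(n,0)$, otherwise has negative height, and descends at a positive linear rate when followed backwards. Thus $V$ is determined by the arrows at heights at most $0$. It is stationary and nonempty, so $\rho=\Prob(0\in V)>0$ and $V$ is unbounded in both directions.

Next, consider the climbing walks that start at height $r$ and never go below it. Group their starting points into classes according to coalescence. These classes are determined by the arrows at heights at least $r$. No two climbing rays are opposed, so by Theorem~\ref{thm:main} every climbing walk coalesces with a bi-infinite trajectory, which must also climb. Conversely, each climbing trajectory supplies such a walk from its last point at height $r$. So the classes correspond bijectively to the points of $V$.

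This correspondence preserves the order from left to right. Indeed, let $\gamma,\gamma'$ be distinct climbing trajectories, and let $X,X'$ be walks from the corresponding classes. Choose $m$ so large that $X$ and $\gamma$ first reach height $m$ at the same point, that $X'$ and $\gamma'$ do too, and that neither trajectory returns to height $-m$ after reaching height $0$. Disjoint paths that cross a horizontal strip end in the order in which they start. Apply this to $\gamma,\gamma'$, started from their last points at height $-m$, in the strips of heights $[-m,0]$ and $[-m,m]$. Then apply it to $X,X'$ in the strip $[r,m]$. The claim follows.

In particular each class is finite. Let $U\subset\Z$ be the set of horizontal coordinates of the leftmost points of the classes. We have obtained an increasing bijection $\phi:V\to U$ that commutes with horizontal translations. Since $\phi$ is increasing, the quantity
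\[
 J_n=\#\{m\in V:m<n\le\phi(m)\}-\#\{m\in V:\phi(m)<n\le m\}
\]
is finite, and the sequence $(J_n)$ is stationary. The counts $N_L=|V\cap[0,L)|$ and $N_L'=|U\cap[0,L)|$ satisfy $N'_L-N_L=J_0-J_L$. Hence the differences $N_L'-N_L$ are tight.

\emph{Step 3: $\rho=1$.}
If $\rho<1$, Lemma~\ref{lem:spread} applied to the indicator of $\{0\in V\}$ gives a sequence of $L$ along which $\epsilon_L=\max_m\Prob(N_L=m)\to0$. Along this sequence choose $m_L$ with $\Prob(N_L\le m_L)\to1/2$. Put $\mathcal A_L=\{N_L\le m_L\}$ and $\mathcal B_L=\{N'_L\le m_L\}$. For every $K$,
\[
 \Prob(\mathcal A_L\,\triangle\,\mathcal B_L)\le\Prob(|N_L'-N_L|>K)+(2K+1)\epsilon_L ,
\]
so the left side tends to $0$. Therefore $\Prob(\mathcal A_L\cap\mathcal B_L)-\Prob(\mathcal A_L)\Prob(\mathcal B_L)\to1/4$. This contradicts $\kappa(r)<1/4$.

By stationarity, $\rho=1$ means that every lattice point is the first point at its height of a climbing trajectory. Every point is then entered from below, so all arrows equal $e_2$. This was excluded, and the first assertion is proved.

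Finally, suppose that $X_z(k)\cdot u\to\infty$ for all walks. Kesten \cite{Kesten} proved that if the partial sums $\Sigma_n$ of a stationary sequence tend to $+\infty$ almost surely, then $\liminf\Sigma_n/n>0$ almost surely. Applied to the steps along a bi-infinite trajectory, this shows that any such trajectory has nonzero velocity. So there are none. No two walks are opposed, and Corollary~\ref{cor:dichotomy} shows that all walks coalesce.
\end{proof}

\section{Examples}\label{sec:examples}

We prove the three parts of Proposition~\ref{prop:examples} in turn.

\begin{proof}[Proof of (i)]
We use cutting and stacking, as in \cite[Section 5]{CK}, but turn through a right angle at each stage. Let $d_k$ be $e_1$ rotated counterclockwise through $k$ right angles. We build rectangular blocks of arrows $B_k$. All walks in $B_k$ leave it through a single point, its \emph{root}, where the arrow is $d_k$.

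The block $B_0$ is one point with arrow $d_0$. Given $B_{k-1}$, place $n_k=4^k|B_{k-1}|$ copies of it side by side in the direction $d_k$. Add a line of new points along the side toward which their roots point, and give the new points the arrow $d_k$. The result is $B_k$, and its root is the last new point.

For $k\ge2$ we have $|B_k|\le n_k|B_{k-1}|(1+1/n_{k-1})$, so $|B_k|/(n_1\cdots n_k)$ converges. Give each point added at stage $k$ the weight $1/(n_1\cdots n_k)$, and choose the origin with probability proportional to weight. At each later stage $k$, put the block containing the origin in one of the $n_k$ positions, uniformly and independently. By the Borel--Cantelli lemma, for all large $k$ there are at least $2^k|B_{k-1}|$ copies on each side of it. The blocks therefore exhaust $\Z^2$, and all walks coalesce. Given that it was chosen by stage $k$, the origin is uniform in $B_k$, so the resulting field is stationary.

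Let $p_k$ be the first point of the walk $X$ from the origin that lies outside $B_k$. For large $k$, the walk goes from $p_{k-1}$ to $p_k$ along a straight leg in the direction $d_k$, of length at least $2^k|B_{k-1}|$. All its points up to $p_{k-1}$ have norm at most $|B_{k-1}|$. Hence $|p_k|\to\infty$ and $p_k/|p_k|-d_k\to0$, so $X$ crosses every straight line infinitely often.

Now let $a$ lie on the leg from $p_k$ to $p_{k+1}$, and let $b$ be any point of $X$ up to $p_{k+1}$. Then
\[
 a\cdot d_k\ge(2^k-1)|B_{k-1}|,\qquad b\cdot d_k\ge-|B_{k-1}| ,
\]
so $|a+b|\ge2^k-2$. Thus $X$ is not opposed to itself. All walks share a tail with $X$, so no two are opposed.
\end{proof}

\begin{proof}[Proof of (ii)]
Only alternative (1) holds in the field just constructed. Only alternative (2) holds for two walks in different rows when every arrow is $e_1$.

For (3) we use the classical primal and dual trees. Let $\eta_z$, $z\in\Z^2$, be independent and uniform on $\{e_1,e_2\}$. Put the arrow $\eta_z$ at $2z$ and at $2z+\eta_z$. Put the arrow $-\eta_z$ at the other two points of $2z+\{0,1\}^2$. Then shift the picture by an independent uniform element of $\{0,1\}^2$.

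The up-right walks follow the map $z\mapsto z+\eta_z$, and the down-left walks follow $z\mapsto z-\eta_z$. Within each family, the difference of two walks started on the same antidiagonal is a lazy simple random walk until they meet, so each family is one tree. By Corollary~\ref{cor:dichotomy} applied to each family, there are no bi-infinite trajectories. Alternatives (1) and (2) thus fail for walks in different families.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $(\eta_n)_{n\in\Z}$ be a stationary sequence in $\{e_1,e_2\}$, and put the arrow $\eta_{i+j}$ at $(i,j)$. Every point has exactly one predecessor, so every walk is part of a bi-infinite trajectory, and its velocity is nonzero. If the $\eta_n$ are independent and uniform, then $T^{e_1}$ and $T^{e_2}$ are Bernoulli shifts, and the field is totally ergodic. If instead $\eta$ repeats the word $e_1,e_1,e_2$ with a uniform phase, then the probability space consists of three equal atoms, and $\kappa(r)=2/9<1/4$ for all $r$.
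\end{proof}

\end{document}
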